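\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\supp}{supp}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ua}{\underline a}
\newcommand{\oa}{\overline a}

\title{Design through Finite Disclosures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ali, Kleiner, and Zhang show that when full revelation is the sender's worst
outcome, equilibria of a disclosure game approximate every payoff profile
available to an information designer. This paper gives a shorter proof of their
theorem. Cut the type space into small cells, and assign to each signal
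realization its own representative in every cell. The list of representatives is
a finite message, no type appears on two lists, and the belief that a list
induces gives each cell exactly the intended probability. This one construction
replaces both the reduction to finitely many segments and the approximation of
those segments by a partition.
\end{abstract}

\section{Introduction}

A buyer who can document her valuation may want a seller to learn some of it,
but rarely all of it. If she could commit to an experiment, she could choose
exactly what he learns. With hard evidence alone, she picks her message after
seeing her type, and she will not randomize between a message that brings a low
price and one that brings a high price. One might therefore expect disclosure to
deliver much less than design.

\citet{AKZ}, henceforth AKZ, prove otherwise. They assume that revealing her
type never helps the sender, that every message admits a skeptical
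interpretation, and that the receiver's problem is suitably continuous. Their
Theorem~1 then reaches the following conclusion.
\begin{quote}
\textbf{Main Result.} \emph{Equilibrium payoffs of the disclosure game are dense
in the set of payoffs that information design can deliver.}
\end{quote}

The difficulty is to turn an arbitrary experiment into one whose beliefs have
separate supports, so that no type can choose among them. AKZ do so in three
rounds. They perturb each belief to settle the receiver's ties. They then cover
the space of beliefs with finitely many balls and merge the beliefs in each
ball. Finally, they imitate the merged beliefs by distributing a two-level grid
of cubes among them. Both players' payoffs are estimated after each round.

I keep the first round and replace the other two with one formula. The idea is
to use many small messages instead of a few large ones. Each signal realization
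is given one type from each cell of a fine partition, and these types disclose
the finite set that they form together. Finite sets are closed, so they are
legitimate evidence. Different realizations are given different types, so the
messages do not overlap, even at boundaries. Every realization keeps its
probability, and every cell keeps its conditional probability. No beliefs are
merged, no weights are rounded, and payoffs are compared only once.

\paragraph{Outline of Paper:} Section~\ref{s:model} sets out the game.
Section~\ref{s:result} states the theorem and explains the argument, and
Section~\ref{s:conclusion} discusses its scope. Appendix~\ref{a:proof} contains
the complete proof. Appendix~\ref{a:example}, which the proof does not use,
concerns an integrability condition.

\paragraph{Related Literature:} The theorem is due to AKZ, and theirs is the
only earlier proof that I know. It connects the disclosure games of
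\citet{Grossman} and \citet{Milgrom} with the design problems of \citet{KG} and
\citet{BBM}. I borrow two devices from AKZ, and prove what I need about each.
One is to sustain non-overlapping messages with beliefs on worst-case types, a
form of skepticism also found in \citet{SW} and \citet{HKP}. The other is to
handle ties by mixing the two extreme tie-breaking rules and perturbing beliefs,
as in Steps 1--3 of the proof of their Lemma~2.

Other work removes the sender's need to randomize in different ways.
\citet{Zeng} derandomizes persuasion mechanisms under an atomless prior, and
\citet{TZ} relate deterministic experiments to equilibria with verifiable
messages. With finitely many types, \citet{WZ} let a mediator do the
randomizing.

My construction adapts an idea from optimal transport, where deterministic
couplings are known to be dense among all couplings
\citep{Gangbo,Ambrosio,Pratelli}. The closest arguments are those of
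\citet[Section~2.2]{BL} and \citet[Section~2.2]{BPS}, who apply a measure
isomorphism cell by cell. Their conclusions concern joint distributions, whereas
disclosure requires control of posteriors and of their supports. What I add is
the observation that one bijection per cell yields nearby posteriors whose
supports are finite and disjoint, and hence are equilibrium messages. The
continuity of payoffs in Lemma~\ref{l:cont} is a version of a standard fact
about stable convergence; see \citet{JM} and \citet[Lemma~2.1]{BL}.

\section{Model}\label{s:model}

The game is that of AKZ. A sender (she) learns her type $\theta$, which lies in
a compact set $\Theta\subseteq\mathbb R^n$ and is distributed according to a
prior $F$ with a positive Lebesgue density. Let $\mathcal C$ be the space of
nonempty closed subsets of $\Theta$, with the Hausdorff metric. Type $\theta$
may send any message $m\in\mathcal C$ that contains $\theta$. A receiver (he)
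sees $m$ and picks an action from a compact metric space $(A,d)$, scaled so that
$d\le1$.

The payoffs $u_S(a,\theta)$ and $u_R(a,\theta)$ are Borel functions. In the
action, $u_S$ is continuous and $u_R$ is upper semicontinuous. To work with ex
ante payoffs, I maintain throughout that
\begin{equation}\label{e:int}
\int\max_{a\in A}|u_S(a,\theta)|\dd F(\theta)<\infty,
\end{equation}
as is the case whenever $u_S$ is bounded.\footnote{AKZ leave such a condition
implicit. Step~4 of the proof of their Lemma~2 relies on one to pass from
continuity type by type to closeness of expected payoffs.
Appendix~\ref{a:example} shows that the theorem is false if the condition is
simply omitted.}

An \emph{equilibrium} consists of a messaging strategy
$\rho:\Theta\to\Delta(\mathcal C)$, an action rule $\tau:\mathcal C\to A$, and
beliefs $\mu:\mathcal C\to\Delta(\Theta)$ such that:
\begin{enumerate}[label=(\alph*),noitemsep]
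\item each type $\theta$ uses only messages that maximize $u_S(\tau(m),\theta)$
among those containing $\theta$;
\item $\tau(m)$ is a best response to $\mu(m)$ for every $m$;
\item $\supp\mu(m)\subseteq m$ for every $m$;
\item $\mu$ is a regular conditional distribution of the type given the message.
\end{enumerate}

The set $\Delta(\Theta)$ of beliefs is compact in the weak$^*$ topology, which I
metrize by
\[
\beta(G,H):=\sup\Big\{\Big|\int h\dd G-\int h\dd H\Big| \;:\;
h:\Theta\to[0,1]\text{ is $1$-Lipschitz}\Big\}\le1 .
\]

\section{When Finite Messages Attain Design}\label{s:result}

\subsection{The Design Benchmark}

A \emph{segmentation} is a distribution $\sigma$ over beliefs with
$\int G\dd\sigma(G)=F$. A payoff profile $(u_S^*,u_R^*)$ is \emph{achievable} if
it is the ex ante payoff from some segmentation when the receiver best responds
to each belief, breaking ties in any measurable way.

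Write $a^*(G)$ for the set of maximizers of $\int u_R(a,\theta)\dd G(\theta)$,
and $U_R(G)$ for the maximum. Within $a^*(G)$, the action $\ua(G)$ minimizes
$\int u_S(a,\theta)\dd G(\theta)$ and the action $\oa(G)$ maximizes it.
Abbreviate $\ua(\delta_\theta)$ to $\ua(\theta)$, where $\delta_\theta$ is the
point mass at $\theta$.

\subsection{The Three Assumptions}

The hypotheses are those of AKZ. The first makes full revelation the sender's
worst outcome, and the second supplies skeptical beliefs.

\begin{assumption}\label{as:1}
If $\theta\in\supp G$ and $a\in a^*(G)$, then
$u_S(a,\theta)\ge u_S(\ua(\theta),\theta)$.
\end{assumption}

\begin{assumption}\label{as:2}
For each $m\in\mathcal C$ there is a type $\hat\theta_m\in m$ with
$u_S(\ua(\hat\theta_m),\theta)\le u_S(\ua(\theta),\theta)$ for all
$\theta\in m$.
\end{assumption}

The third says that the receiver's problem is continuous, and that a slight
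change of belief can resolve his ties in either direction.

\begin{assumption}\label{as:3}
\leavevmode
\begin{enumerate}[label=(\alph*),noitemsep]
\item $U_R$ is continuous and $a^*$ is upper hemicontinuous.
\item For all $\e,\delta>0$ there are measurable maps
$\underline H,\overline H:\Delta(\Theta)\to\Delta(\Theta)$ such that, for every
$G$, the measures $\underline H(G)$ and $\overline H(G)$ are at most $(1+\e)G$,
and
\[
a^*(\underline H(G))\subseteq B_\delta(\ua(G)),\qquad
a^*(\overline H(G))\subseteq B_\delta(\oa(G)).
\]
\end{enumerate}
\end{assumption}

\subsection{Main Result}

\begin{theorem}[AKZ]\label{t:main}
Under Assumptions \ref{as:1}--\ref{as:3}, if $(u_S^*,u_R^*)$ is achievable and
$\e>0$, then some equilibrium has payoffs within $\e$ of $(u_S^*,u_R^*)$.
\end{theorem}

In the equilibria constructed below, strategies are pure, and the messages that
are sent partition $\Theta$ into finite sets.

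\subsection{Proof Sketch}

It helps to index beliefs by labels. Fix a standard Borel space $Z$ with an
atomless probability measure $\pi$. An \emph{experiment} is a Borel family of
beliefs $P=(P_z)_{z\in Z}$ with $\int P_z\dd\pi=F$. Call it \emph{disjoint} if
$\supp P_z\cap\supp P_{z'}=\emptyset$ whenever $z\ne z'$. For a Borel family of
actions $a=(a_z)_{z\in Z}$, let
\[
W(a,P):=\Big(\iint u_S(a_z,\theta)\dd P_z(\theta)\dd\pi(z),\;
\int U_R(P_z)\dd\pi(z)\Big).
\]
When each $a_z$ is a best response to $P_z$, this is the ex ante payoff profile.

\begin{lemma}\label{l:eq}
Under Assumptions \ref{as:1} and \ref{as:2}, if $P$ is disjoint and
$a_z\in a^*(P_z)$ for all $z$, then $W(a,P)$ is an equilibrium payoff profile.
\end{lemma}

\noindent\textbf{Proof sketch.} The types in $\supp P_z$ disclose that set. None
of them can send the message of another label, and skepticism deters every other
deviation.

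\begin{lemma}\label{l:match}
For every experiment $P$ and every $r>0$, there is a disjoint experiment
$\tilde P$ with finite supports such that $\beta(\tilde P_z,P_z)\le r$ for
almost every $z$.
\end{lemma}

\noindent\textbf{Proof sketch.} Cut $\Theta$ into finitely many cells of
diameter at most $r$. Label $z$ demands mass $P_z(Q)$ from cell $Q$, and total
demand equals the supply $F(Q)$. Neither side has atoms, so a one-to-one map
$T_Q$ from labels to types in $Q$ matches demand with supply. Now set
\begin{equation}\label{e:match}
\tilde P_z:=\sum_Q P_z(Q)\,\delta_{T_Q(z)} .
\end{equation}

\begin{example}
Let types be uniform on $[0,1]$ and labels uniform on $[0,1)$. Suppose $P_z$ has
density $2\theta$ for $z<\frac12$ and density $2(1-\theta)$ otherwise. For an
interval $Q$, one can take $T_Q(z)=\inf Q+\int_0^zP_t(Q)\dd t$. With the two
halves of $[0,1]$ as cells, a label $z<\frac12$ becomes the message
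$\{\frac z4,\frac{2+3z}4\}$, with posterior weights $(\frac14,\frac34)$. A label
$z\ge\frac12$ becomes $\{\frac{3z-1}4,\frac{3+z}4\}$, with weights
$(\frac34,\frac14)$.
\end{example}

The last lemma is routine. It is needed because $u_S$ may be discontinuous in
the type.

\begin{lemma}\label{l:cont}
Under Assumption \ref{as:3}(a), $W$ is continuous with respect to the distance
\[
D\big((a,P),(a',P')\big):=\int\big[d(a_z,a'_z)+\beta(P_z,P'_z)\big]\dd\pi(z).
\]
\end{lemma}

To obtain Theorem~\ref{t:main}, use Assumption~\ref{as:3}(b) to bring all best
responses close to the intended ones, and apply Lemma~\ref{l:match} with
$r\to0$. Lemma~\ref{l:eq} turns each resulting experiment into an equilibrium,
and Lemma~\ref{l:cont} shows that its payoffs are close to the target.

\section{Conclusion}\label{s:conclusion}

An experiment can be imitated by letting the sender's position within a small
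cell play the role of the designer's random draw. The argument uses only that
$\Theta$ is compact metric and $F$ is atomless, and it invokes
Assumption~\ref{as:1} only at beliefs with finite support.

The equilibria differ from those of AKZ, which have finitely many on-path
messages, each containing a continuum of types. Here there is a continuum of
messages, each containing finitely many types. The theorem is indifferent
between the two, but AKZ use their form again when studying truth-leaning
equilibria and senders who may lack evidence. I do not revisit those results,
their version for finitely many types, or their variant of
Assumption~\ref{as:3}(b) for insurance markets.

\appendix
\section*{Main Appendix}

\section{Proof of Theorem~\ref{t:main}}\label{a:proof}

I use three textbook facts. The last two serve only to check measurability.
\begin{enumerate}[label=(F\arabic*),noitemsep]
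\item If two standard Borel spaces carry atomless measures of the same finite
positive mass, some Borel bijection between them carries one measure to the
other \citep[Theorem~17.41]{Kechris}.
\item An injective Borel map between standard Borel spaces has a Borel image and
a Borel inverse \citep[Corollary~15.2]{Kechris}.
\item An upper hemicontinuous correspondence between compact metric spaces with
nonempty closed values has a Borel selection
\citep[a case of Theorem~18.13 in][]{AB}.
\end{enumerate}

\subsection{Proof of Lemma~\ref{l:eq}}

Let $m_z:=\supp P_z$, and call these messages \emph{listed}. A type in $m_z$
sends $m_z$, and a type $\theta$ in no listed message sends $\{\theta\}$. After
$m_z$, the receiver believes $P_z$ and plays $a_z$. After an unlisted message
$m$, he believes $\delta_{\hat\theta_m}$ and plays $\ua(\hat\theta_m)$.
Disjointness makes all of this well defined, and conditions (b) and (c) hold by
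construction.

For (a), Assumption~\ref{as:2} says that no unlisted message gives type $\theta$
more than $u_S(\ua(\theta),\theta)$. If $\theta\in m_z$, then $m_z$ is her only
listed option, and by Assumption~\ref{as:1} it gives her at least that much.
Otherwise all of her options are unlisted, and $\{\theta\}$ gives her exactly
that much.

For (d), draw $z$ from $\pi$ and then $\theta$ from $P_z$. The type has law $F$
and almost surely sends $m_z$. Since $m_z$ determines $z$, the conditional law
of the type given this message is $P_z$.\footnote{The map $z\mapsto m_z$ is
Borel because $m_z$ meets an open set $U$ exactly when $P_z(U)>0$. Apply (F2) to
this map, and to the projection of the Borel set $\{(\theta,z):\theta\in m_z\}$
to $\Theta$. It follows that $z$ is a Borel function of the listed message, and
also of any type in it. Hence $\rho$ is Borel, and $\tau$ and $\mu$ are Borel on
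the set of listed messages, which has probability one. As in AKZ, the choice of
worst-case types off this set is unrestricted.} The same draw shows that payoffs
are $W(a,P)$. \qed

\subsection{Proof of Lemma~\ref{l:match}}

Partition $\Theta$ into finitely many Borel cells of diameter at most $r$. If
$F(Q)=0$, then $P_z(Q)=0$ for almost every $z$. After resetting $P_z$ to $F$ on
a null set of labels, we may therefore ignore such cells.

For each remaining cell $Q$, define a measure on $Z$ by
$\mathrm d\pi_Q(z):=P_z(Q)\dd\pi(z)$. Both $\pi_Q$ and the restriction $F|_Q$
are atomless and have mass $F(Q)>0$. By (F1), there is a Borel bijection
$T_Q:Z\to Q$ that carries $\pi_Q$ to $F|_Q$. Define $\tilde P_z$ by
\eqref{e:match}.

This family is an experiment, because for every Borel set $B$,
\[
\int\tilde P_z(B)\dd\pi=\sum_Q\pi_Q\big(T_Q^{-1}(B)\big)
=\sum_QF(B\cap Q)=F(B).
\]
Its supports are finite. They are disjoint because the cells are disjoint and
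each $T_Q$ is injective. Finally, $\tilde P_z$ and $P_z$ give the same mass to
every cell, and a $1$-Lipschitz function varies by at most $r$ on a cell. Hence
$\beta(\tilde P_z,P_z)\le r$. \qed

\subsection{Proof of Lemma~\ref{l:cont}}

If $\varphi$ is continuous on the compact space $A\times\Delta(\Theta)$, then
$\int\varphi(a_z,P_z)\dd\pi$ is continuous in $D$, by bounded convergence in
probability. This covers the receiver's payoff. It also covers the sender's
payoff when $u_S$ is replaced by a jointly continuous function $g$, with
$\varphi(a,G)=\int g(a,\theta)\dd G(\theta)$. Since every experiment averages to
$F$, the replacement changes her payoff by at most
\[
\int\max_{a\in A}|u_S(a,\theta)-g(a,\theta)|\dd F(\theta),
\]
uniformly over all pairs of action families and experiments.

This bound can be made arbitrarily small. By \eqref{e:int},
$\theta\mapsto u_S(\cdot,\theta)$ is an integrable map into the separable Banach
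space $C(A)$. It is thus an $L^1(F)$-limit of finite sums
$\sum_j\mathbf 1_{B_j}(\theta)g_j$ with $g_j\in C(A)$, and each indicator is an
$L^1(F)$-limit of continuous functions. The sender's payoff is therefore a
uniform limit of $D$-continuous functions. \qed

\subsection{Completing the Proof}

Because $u_R(a,\theta)\le U_R(\delta_\theta)\le\max U_R<\infty$, Fatou's lemma
makes $\int u_R(a,\theta)\dd G(\theta)$ upper semicontinuous in $a$. So $a^*$
has closed values, and (F3) provides a Borel selection $b(G)\in a^*(G)$. The
maps $\ua$ and $\oa$ are also Borel: by Assumption~\ref{as:3}(b), they are
uniform limits of maps of the form $b\circ\underline H$ and $b\circ\overline H$.

\medskip\noindent\textbf{Step 1:} Express the target as a value of $W$.

\smallskip
Let $\sigma$ achieve $(u_S^*,u_R^*)$. Tie-breaking does not affect $u_R^*$, and
$u_S^*$ lies between the sender's payoffs under $\oa$ and under $\ua$. Write it
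as their average with weights $\lambda$ and $1-\lambda$. Take labels $z=(G,x,y)$
in $Z:=\Delta(\Theta)\times[0,1]^2$, where $G$ has law $\sigma$, the coordinates
$x$ and $y$ are uniform, and all three are independent. The resulting measure
$\pi$ is atomless. Set $P^*_z:=G$, and let $\alpha_z:=\oa(G)$ if $x<\lambda$ and
$\alpha_z:=\ua(G)$ otherwise. Then $W(\alpha,P^*)=(u_S^*,u_R^*)$.

\medskip\noindent\textbf{Step 2:} Settle the receiver's ties.

\smallskip
Fix $\eta\in(0,1)$ and apply Assumption~\ref{as:3}(b) with both parameters equal
to $\eta$. Let $H_z:=\overline H(G)$ if $x<\lambda$ and $H_z:=\underline H(G)$
otherwise. Since $(1-\eta)H_z\le(1-\eta^2)G\le G$, we can write
\[
G=(1-\eta)H_z+\eta K_z
\]
for a belief $K_z$. Let $P_z:=H_z$ if $y>\eta$ and $P_z:=K_z$ otherwise.
Averaging over $y$ returns $G$, so $P$ is an experiment. Whenever $y>\eta$,
\begin{equation}\label{e:good}
\beta(P_z,P^*_z)\le\eta\qquad\text{and}\qquad
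a^*(P_z)\subseteq B_\eta(\alpha_z).
\end{equation}

\medskip\noindent\textbf{Step 3:} Pass to finite messages.

\smallskip
Lemma~\ref{l:match} gives disjoint experiments $P^k$ with $P^k_z\to P_z$ for
almost every $z$. Put $a^k_z:=b(P^k_z)$. By Lemma~\ref{l:eq}, each $W(a^k,P^k)$
is an equilibrium payoff profile. For almost every label with $y>\eta$,
\eqref{e:good} and upper hemicontinuity give
\[
\limsup_k\big[d(a^k_z,\alpha_z)+\beta(P^k_z,P^*_z)\big]\le2\eta+\eta .
\]
The bracket never exceeds $2$, and the labels with $y\le\eta$ have probability
$\eta$. By the reverse Fatou lemma,
\[
\limsup_kD\big((a^k,P^k),(\alpha,P^*)\big)\le5\eta .
\]
The space $(Z,\pi)$ and the pair $(\alpha,P^*)$ do not depend on $\eta$. Taking
$\eta$ small and then $k$ large, Lemma~\ref{l:cont} places $W(a^k,P^k)$ within
$\e$ of $(u_S^*,u_R^*)$. \qed

\section*{Supplementary Appendix}

\section{What if Integrability Fails?}\label{a:example}

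The following game satisfies everything except \eqref{e:int}, and the conclusion
of Theorem~\ref{t:main} fails in it.

\begin{example}
Let $F$ be uniform on $\Theta=[0,1]$ and let $A=\Delta(\Theta)$, identifying
distributions with their CDFs. Take
$u_R(a,\theta)=-\int_0^1(a(c)-\mathbf 1_{\theta\le c})^2\dd c$. Then
$a^*(G)=\{G\}$ and $U_R=-L$, where $L(G):=\int_0^1G(c)(1-G(c))\dd c$, so
Assumption~\ref{as:3} holds.

Let $G_0$ and $G_1$ have densities $2\theta$ and $2(1-\theta)$, so that
$L(G_0)=L(G_1)=\frac2{15}$. For an action $a$, put
$t:=\min_i\beta(a,G_i)^{1/4}$ and $h_t(\theta):=\max\{t-|\theta-2t|,0\}$. Define
$u_S(a,\theta):=0$ if $t=0$, and otherwise
\[
u_S(a,\theta):=L(a)\,\frac{t^4+h_t(\theta)}{t^4+\int h_t\dd a}.
\]
This is continuous in $a$ where $t>0$. For $0<t\le\frac14$, the denominator is
at least $\min_i\int h_t\dd G_i\ge2t^3$, and for fixed $\theta$ we have
$h_t(\theta)=0$ once $t$ is small. So $u_S$ is also continuous in $a$ where
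$t=0$. Assumptions \ref{as:1} and \ref{as:2} hold because $u_S$ is nonnegative
and vanishes whenever $a$ is a point mass.

The players' expected payoffs sum to $-\frac2{15}$ at the beliefs $G_0$ and
$G_1$, and to zero at every other belief. Splitting $F$ equally into $G_0$ and
$G_1$ thus achieves a total of $-\frac2{15}$. Both beliefs have full support, so
in equilibrium only the message $\Theta$ can induce either one. At most one of
them arises, and its probability $p$ satisfies $pG_i\le F$, which forces
$p\le\frac12$. Every equilibrium therefore has total payoff at least
$-\frac1{15}$.
\end{example}

\end{document}
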